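\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cW}{\mathcal W}
\newcommand{\bT}{\mathbf T}
\newcommand{\bp}{\mathbf p}
\newcommand{\bs}{\mathbf s}
\newcommand{\ft}{\mathfrak t}

\title[Adiabatic decomposition without spectral assumptions]
{The adiabatic decomposition of the zeta-determinant of a Dirac Laplacian without spectral assumptions}
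\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the adiabatic asymptotics of the zeta-determinant of a Dirac Laplacian, divided by the determinants of its Atiyah--Patodi--Singer pieces, with no assumption on the tangential operator, on extended $L^2$-solutions or on small eigenvalues. We first show that the exponentially small eigenvalues enter the leading term only through their product. We then prove that each of them is eventually zero or asymptotic to $c\,r^{-\kappa}e^{-\omega r}$ with $\kappa\in\{0,\frac12,1\}$, and we expand the ratio of determinants in a convergent series. This removes the hypothesis from a theorem of Lee and settles the case left open by Park and Wojciechowski. The hypersurface need not separate, and every boundary condition in the smooth self-adjoint Grassmannian is allowed.
\end{abstract}

\maketitle

\section{Introduction}

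Let $M$ be a closed Riemannian manifold and $D$ a formally self-adjoint operator of Dirac type on a Hermitian vector bundle $E\to M$. For a self-adjoint realization $S$ of such an operator we put
\[
\zeta_{S^2}(s)=\sum_{0\ne\nu\in\Spec S}|\nu|^{-2s},\qquad \Det S^2=e^{-\zeta_{S^2}'(0)}.
\]
Thus zero modes are always omitted. Let $Y\subset M$ be a closed hypersurface with a collar $[-1,1]\times Y$ on which the metric and the bundle are products and
\[
D=G(\partial_u+B),\qquad G^*=-G,\quad G^2=-1,\quad B^*=B,\quad GB=-BG,
\]
with $G$ and $B$ independent of $u$. We list the nonzero eigenvalues of $|B|$, with multiplicity, as $\lambda_1\le\lambda_2\le\cdots$. (If there are none, read $\lambda_1=1$ in the estimates.)

Inserting $[-r,r]\times Y$ at $Y$ gives a closed manifold $M_r$ with an operator $D_{M_r}$. Suppose for the moment that $Y$ separates $M$. Then $\{0\}\times Y$ cuts $M_r$ into $M_{1,r}$ (where $u\le0$) and $M_{2,r}$, and these exhaust manifolds $M_{i,\infty}$ with cylindrical ends. The bounded solutions of $D\phi=0$ on $M_{i,\infty}$ are called \emph{extended $L^2$-solutions}. Their limits at infinity form a subspace $L_i\subset\ker B$ which is Lagrangian, that is, $GL_i=\ker B\ominus L_i$.

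Choose Lagrangian subspaces $\Sigma_1,\Sigma_2\subset\ker B$. Let $D_{1,r}$ be $D$ on $M_{1,r}$ with the Atiyah--Patodi--Singer (APS) condition that boundary values lie in the sum of $\Sigma_1$ and the positive spectral subspace of $B$. Define $D_{2,r}$ using $\Sigma_2$ and the negative spectral subspace. The adiabatic decomposition problem asks for the behaviour, as $r\to\infty$, of
\[
R(r)=\frac{\Det D_{M_r}^2}{\Det D_{1,r}^2\cdot\Det D_{2,r}^2}.
\]
The following is the main theorem of Lee \cite{L1}. In odd dimensions it is due to Park and Wojciechowski \cite{PW1}.

\begin{theorem}\label{t1}
If neither $M_{1,\infty}$ nor $M_{2,\infty}$ carries a nonzero extended $L^2$-solution, then $\lim_{r\to\infty}\log R(r)=-\log2\cdot\zeta_{B^2}(0)$.
\end{theorem}

\noindent\emph{Remark.} In general $D_{M_r}$ has a fixed finite number of exponentially small eigenvalues, called \emph{e-values}. Park and Wojciechowski \cite{PW2} extended Theorem \ref{t1} to the case in which all e-values are exactly zero. They point out that the kernel of $D_{M_r}$ is unstable in $r$ and that they cannot control the limit when some e-values are nonzero.

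\medskip
Our aim is to solve the problem without any such hypothesis. It is convenient to regard gluing as a boundary condition, and then $Y$ need not separate. Let $X$ be $M$ cut open along $Y$, so that $Z=\partial X=Y\sqcup Y$. In the outward coordinate $x$ we have
\[
D=\Gamma(\partial_x+A),\qquad \Gamma=G\oplus(-G),\quad A=B\oplus(-B).
\]
Put $X_r=X\cup[0,r]\times Z$ and $X_\infty=X\cup[0,\infty)\times Z$. Let $\cH=L^2(Z,E)$ and let $\cH_+$ be the positive spectral subspace of $A$. The eigenvalues of $A$ on $\cH_+$ are the $\lambda_i$. We write $\Pi_\cL$ for the orthogonal projection onto a subspace $\cL$.

A closed subspace $\cB\subset\cH$ with $\Gamma\cB=\cB^\perp$ is \emph{admissible} if either $\Pi_\cB-\Pi_{\cH_+}$ is smoothing, or $\cB$ is the diagonal $\Delta=\{(f,f)\}$. The subspaces of the first kind form the smooth self-adjoint Grassmannian. Let $D_{r,\cB}$ be $D$ acting on the $H^1$ sections over $X_r$ with boundary values in $\cB$. In particular $D_{r,\Delta}=D_{M_r}$.

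Let $\cK$ be the space of $L^2$-solutions on $X_\infty$, and $L\subset\ker A$ the Lagrangian space of limits of extended $L^2$-solutions. We compare every $\cB$ with one APS condition $\cP$:
\[
\cP=\cH_+\oplus\cP_0,\quad \cP_0=\Gamma L,\qquad
R_\cB(r)=\frac{\Det D_{r,\cB}^2}{\Det D_{r,\cP}^2}.
\]
For $y\in\cP_0$ let $\phi_y$ be the extended $L^2$-solution which has limit $\Gamma y$ and is orthogonal to $\cK$. Define a Hermitian operator $\ft$ on $\cP_0$ by $\langle\ft y,y\rangle=\lim_{r\to\infty}(\|\phi_y\|^2_{X_r}-r|y|^2)$, and set
\[
H_r=(2A)^{-1}\oplus(r+\ft)\ \text{ on }\cH_+\oplus\cP_0,\qquad
U=\cP\cap\cB^\perp,\qquad v_\cB(r)=\det(\Pi_UH_r|_U).
\]
The space $U$ is finite-dimensional, and $v_\cB$ is a polynomial which is positive for large $r$. For Lagrangian subspaces $\cL,\cL'$ let $s(\cL,\cL')$ be the product of the nonzero eigenvalues of $(1-\Pi_\cL)\Pi_{\cL'}(1-\Pi_\cL)$. These are the squared sines of the nonzero angles between $\cL$ and $\cL'$. We put
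\[
c(\cB)=s(\cP^\perp,\cB)\quad(\cB\ne\Delta),\qquad
c(\Delta)=2^{-\zeta_{B^2}(0)}\,s(L,\Delta\cap\ker A).
\]
Our first result separates the e-values from the rest of the spectrum.

\begin{theorem}\label{t2}
Let $\cB$ be admissible and let $\epsilon>0$ be small enough. For large $r$ the operator $D_{r,\cB}$ has exactly $n=\dim\cK+\dim U$ eigenvalues in $[-e^{-\epsilon r},e^{-\epsilon r}]$, its e-values. If $\pi_\cB(r)$ denotes the product of the nonzero ones, then
\[
R_\cB(r)=c(\cB)\,v_\cB(r)^2\,\frac{\pi_\cB(r)^2}{\pi_\cP(r)^2}\,\bigl(1+O(e^{-\epsilon r/2})\bigr).
\]
This remains true if the neck is only asymptotically cylindrical, in the sense of Section 3.
\end{theorem}

The remaining theorems concern the cylindrical neck described above, for which $\pi_\cP=1$. In Section 4 we construct explicit Hermitian $n\times n$ matrices $q_r$ and $g_r>0$, the latter affine in $r$. They determine the e-values with exponentially small \emph{relative} error.

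\begin{theorem}\label{t3}
Let $\nu_1\le\dots\le\nu_n$ be the e-values of $D_{r,\cB}$ and let $\tilde\nu_1\le\dots\le\tilde\nu_n$ be the roots of $\det(zg_r-q_r)$. Then $\nu_j=\tilde\nu_j\,(1+O(r^2e^{-\lambda_1r}))$. Each $\nu_j$ either vanishes for all large $r$ or satisfies
\[
\nu_j(r)\sim c_j\,r^{-\kappa_j}e^{-\omega_jr},\qquad c_j\ne0,\quad\omega_j>0,\quad\kappa_j\in\{0,\tfrac12,1\}.
\]
In particular $\dim\ker D_{r,\cB}$ is constant for large $r$.
\end{theorem}

The lower order terms can be described as well. Let $\Lambda$ be the additive semigroup generated by $0$ and the $\lambda_i$.

\begin{theorem}\label{t4}
For each admissible $\cB$ there are real polynomials $p_\omega$ of degree at most $n$, not all zero, such that for all large $r$
\[
R_\cB(r)=c(\cB)\Bigl(\sum_{\omega\in\Lambda}p_\omega(r)e^{-\omega r}\Bigr)^2,
\]
and the series converges absolutely.
\end{theorem}

We return to a separating hypersurface. Put
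\[
d=\dim(L_1\cap L_2),\qquad h=d-\dim(L_1\cap\Sigma_1)-\dim(L_2\cap\Sigma_2),
\]
and let $\ell$ be the number of nonzero e-values of $D_{M_r}$ for large $r$. The following is our main result.

\begin{theorem}\label{t5}
Let $Y$ separate $M$, and let $D$, $\Sigma_1$, $\Sigma_2$ be as above, with no further assumption. Then
\begin{equation}\label{main1}
\lim_{r\to\infty}\frac{R(r)}{r^{2h}\,\pi_\Delta(r)^2}
=2^{-\zeta_{B^2}(0)-\dim\ker B+2d}\,\frac{s(L_1,L_2)}{s(L_1,\Sigma_1)\,s(L_2,\Sigma_2)},
\end{equation}
and
\begin{equation}\label{main2}
\log R(r)=-4r\sum_{i\in I}\lambda_i+2(h-\kappa)\log r+\log C+O(r^{-1}).
\end{equation}
Here $C>0$, $\kappa$ is an integer with $0\le\kappa\le\min(d,\ell)$, and $I$ is a finite set of at least $\ell$ indices which is empty exactly when $\ell=0$. The three coefficients in \eqref{main2} are determined by \eqref{main1} and the explicit series \eqref{minors}.
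\end{theorem}

Thus $\log R(r)$ converges if and only if $\ell=h=0$. When $B$ is invertible, the conclusion of Theorem \ref{t1} holds if and only if $\ell=0$, and otherwise $R(r)=O(e^{-4(\lambda_1+\dots+\lambda_\ell)r})$. A twisted spin Dirac operator on $S^2$ attains this bound (Example \ref{ex1}). All three values of $\kappa_j$ in Theorem \ref{t3} occur (Example \ref{ex2}).

The closest earlier result is that of \cite{PW2}, which is the case $\ell=0$ of \eqref{main1}. (In the arXiv version of \cite{PW2} the exponent of $2$ contains the total number of e-values where we find $d$. The two agree when $\cK=0$.) Related limits were computed for Dirichlet conditions by M\"uller and M\"uller \cite{MM} and by Kirsten and Loya \cite{KL}, under invertibility assumptions or for special operators. Puchol, Zhang and Zhu \cite{PZZ} treated Hodge Laplacians, whose e-values vanish. The count of the e-values of $D_{M_r}$ is due to Cappell, Lee and Miller \cite{CLM}; see also Nicolaescu \cite{N}. For fixed $r$, exact comparison and gluing formulas in terms of Calder\'on projectors were proved by Scott \cite{S}, Loya and Park \cite{LP} and Lee \cite{L2}. Our Proposition \ref{p:exact} is a form of these results, and we prove it because we need the dependence on the spectral parameter. What is new here is the asymptotic analysis in the presence of nonzero e-values.

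As in \cite{BFK,L1}, we reduce the problem to the boundary, but we work with $D-z$ instead of $D^2$. This gives a meromorphic function of $z$ whose zeros and poles are the eigenvalues. On a circle that separates the e-values from the other eigenvalues it is easy to estimate, and Jensen's formula yields Theorem \ref{t2}. Inside the circle we use a Schur complement, or Grushin, reduction (see \cite{SZ}). The resulting finite matrix $q_r$ is a convergent Dirichlet series in $r$. Each of its minors is therefore identically zero or has a leading term, and this is what rules out the instability of the kernel for large $r$. We do not remove the product structure on a collar of fixed width around the cut.

\section{Comparison of two boundary conditions}

In this section $r\ge0$ is fixed, and $D$ may be any formally self-adjoint elliptic operator of first order on $X_r$ which equals $\Gamma(\partial_x+A)$ for $x\ge r-1$. We write $S=D_{r,\cP}$ and $S_1=D_{r,\cB}$. Both are self-adjoint (see \cite{BB}). Their resolvents map $L^2$ into $H^1$, so the $j$-th powers of the resolvents are of trace class for $j>\dim M$. The symbol $O_1$ denotes an estimate in trace norm, and $\Pi_+,\Pi_0$ are the projections onto $\cH_+,\cP_0$.

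Since $\cH=\cP\oplus\Gamma\cP$, a section on the cylinder can be written as $\phi=a_\phi+\Gamma b_\phi$ with $\cP$-valued $a_\phi,b_\phi$. Where $D$ is a product, the equation $(D-z)\phi=0$ reads
\begin{equation}\label{ode}
\partial_xa=-Aa+zb,\qquad \partial_xb=Ab-za.
\end{equation}
Green's formula on $X_r$ is
\[
\langle D\phi,\psi\rangle-\langle\phi,D\psi\rangle=\langle a_\phi(r),b_\psi(r)\rangle-\langle b_\phi(r),a_\psi(r)\rangle,
\]
and the boundary condition of $S$ is $b(r)=0$.

If $\cB=\Delta$, let $J(a_1,a_2)=(-Ga_2,Ga_1)$ on $\cH_+$ and $J=0$ on $\cP_0$. On $\cH_+$ this is a self-adjoint involution commuting with $A$. If $\cB\neq\Delta$, let $J=0$.

\begin{lemma}\label{l:graph}
The space $U$ is finite-dimensional and consists of smooth sections. There is a bounded self-adjoint operator $\Theta=J+\Theta_0$ on $\cP$, vanishing on $U$, such that
\[
\cB=\{a+\Gamma(\Theta a+y): a\in\cP\ominus U,\ y\in U\}.
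\]
The operator $\Theta_0$ maps $\cP$ into $C^\infty$, and $\Theta_0J=\Pi_UJ=0$. Moreover $c(\cB)$ equals $\det(1+\Theta_0^2)^{-1}$, multiplied by $2^{-\zeta_{B^2}(0)}$ if $\cB=\Delta$.
\end{lemma}

\begin{proof}
Let $\cB\ne\Delta$. Since $\Pi_\cB-\Pi_\cP$ is smoothing, $\Pi_\cP:\cB\to\cP$ is Fredholm. Its kernel is $\Gamma U$ and its range is $\cP\ominus U$. This defines $\Theta$ on $\cP\ominus U$, and $\Gamma\cB\perp\cB$ makes it self-adjoint. Smoothness follows from
\[
y=(\Pi_\cP-\Pi_\cB)y,\qquad \Gamma\Theta a=(\Pi_\cB-\Pi_\cP)(a+\Gamma\Theta a).
\]
The compression of $\Pi_\cB$ to $\cP$ is $(1+\Theta^2)^{-1}$ on $\cP\ominus U$ and zero on $U$, which gives $c(\cB)$. For $\Delta$, apply the same argument to $\Delta\cap\ker A$ inside $\ker A$. The rest of $\Delta$ is $\{a+\Gamma Ja:a\in\cH_+\}$.
\end{proof}

For $z\notin\Spec S$ and $b\in\cP\cap H^{1/2}$ there is exactly one $H^1$ solution of $(D-z)\phi=0$ with $b_\phi(r)=b$. We define the Poisson operator by $\gamma(z)b=\phi$ and the Weyl function by $m(z)b=a_\phi(r)$. They get a subscript $r$ when necessary. Green's formula gives
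\begin{equation}\label{adj}
\gamma(\bar z)^*f=a_\psi(r),\qquad\psi=(S-z)^{-1}f.
\end{equation}
Hence $\gamma(z)$ extends to a bounded operator $\cP\to L^2(X_r)$. The identity $\gamma(z)-\gamma(z')=(z-z')(S-z)^{-1}\gamma(z')$ and Green's formula yield
\begin{equation}\label{der}
\gamma'(z)=(S-z)^{-1}\gamma(z),\qquad m'(z)=\gamma(\bar z)^*\gamma(z),\qquad m(\bar z)=m(z)^*.
\end{equation}
Suppose that a linear map $u(z)$ assigns to each $b\in\cP\cap H^{1/2}$ an $H^1$ section with boundary value $\alpha(z)b+\Gamma b$. With $e(z)=(D-z)u(z)$ we then have
\begin{equation}\label{trial}
\gamma(z)=u(z)-(S-z)^{-1}e(z),\qquad m(z)=\alpha(z)-\gamma(\bar z)^*e(z).
\end{equation}

Let $\Omega=\mathbb C\setminus\{z\in\mathbb R:|z|\ge\lambda_1\}$. For $z\in\Omega$ put
\[
\mu=\sqrt{A^2-z^2},\quad m_c=z(\mu+A)^{-1}\ \text{ on }\cH_+;\qquad \mu=-iz,\quad m_c=i\ \text{ on }\cP_0.
\]
Then
\begin{equation}\label{model}
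e^{(x-r)\mu}m_cb+\Gamma e^{(x-r)\mu}b
\end{equation}
solves \eqref{ode}. Multiply it by a cutoff which is supported in $x>r-1$ and equals $1$ for $x\ge r-\frac12$, and use the result as $u(z)b$. Then $e(z)$ is holomorphic in trace norm. By \eqref{adj} and \eqref{trial}, $m(z)$ maps $\cP$ into $H^{1/2}$, and $m-m_c$ is a trace class meromorphic function on $\Omega$ with principal parts of finite rank.

In the sector $|\re z|\le\frac12\im z$, $|z|\ge1$, we have $\re\mu\ge c(A+|z|)$, and $(S-z)^{-1}:L^2\to H^1$ is uniformly bounded. Therefore, in this sector,
\begin{equation}\label{sector}
m-m_c=O_1(e^{-c|z|}),\qquad |m_c-i|\le CA/|z|.
\end{equation}

We now define
\[
K=1-\Pi_U-(\Theta+\Pi_U)m,\qquad K_c=1-Jm_c,\qquad F(z)=\det\bigl(K(z)K_c(z)^{-1}\bigr).
\]
Since $1-m_c^2=2\mu(\mu+A)^{-1}$, the operator $K_c$ is invertible on $\Omega$, uniformly so in the sector. The difference
\begin{equation}\label{KK}
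K-K_c=-\Pi_U-(\Theta_0+\Pi_U)m-J(m-m_c)
\end{equation}
is of trace class. Thus the Fredholm determinant $F$ is meromorphic on $\Omega$.

\begin{proposition}\label{p:exact}
The order of $F$ at $z\in\Omega$ is $\dim\ker(S_1-z)-\dim\ker(S-z)$. The zeta functions of $S^2$ and $S_1^2$ are regular at $0$. If $F_*$ is the leading Laurent coefficient of $F$ at $0$, then
\[
\frac{\Det S_1^2}{\Det S^2}=c(\cB)\,|F_*|^2.
\]
\end{proposition}

\begin{proof}
By Lemma \ref{l:graph}, the boundary condition of $S_1$ is the vanishing of $(1-\Pi_U)b-(\Theta+\Pi_U)a$. On $\gamma(z)b$ this expression equals $K(z)b$. Since $K-1$ maps $\cP$ into $H^{1/2}$ and $S_1$ is self-adjoint, $K(z)$ is invertible for nonreal $z$, and its inverse preserves $H^{1/2}$. Put $\gamma_1=\gamma K^{-1}$ and $\beta(z)=(\Theta+\Pi_U)\gamma(\bar z)^*$. Correcting the boundary value of $(S-z)^{-1}f$ by means of \eqref{adj}, we obtain Krein's formula
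\[
(S_1-z)^{-1}-(S-z)^{-1}=\gamma_1\beta .
\]
By \eqref{der} the reversed product is $\beta\gamma_1=-K'K^{-1}$.

As in \eqref{der}, we have $\gamma_1^{(j)}=j!\,(S_1-z)^{-j}\gamma_1$ and $\beta^{(j)}=j!\,\beta(S-z)^{-j}$. Fix an integer $p\ge2\dim M+2$. Every Leibniz term of $(\gamma_1\beta)^{(p-1)}$ has a trace class factor, so $\Tr(\gamma_1\beta)^{(p-1)}=\Tr(\beta\gamma_1)^{(p-1)}$; this device is used in \cite{BLL}. With $V=KK_c^{-1}$,
\[
K'K^{-1}=V'V^{-1}+K_c'K_c^{-1}+[V-1,\,K_c'K_c^{-1}V^{-1}].
\]
The commutator is holomorphic in trace norm and has trace zero. Hence
\begin{equation}\label{trace}
\Bigl(\sum_{\nu\in\Spec S_1}-\sum_{\nu\in\Spec S}\Bigr)\partial_z^p\log(\nu-z)=\partial_z^p\log F+\Tr\,(K_c'K_c^{-1})^{(p-1)}.
\end{equation}
The last term is absent unless $\cB=\Delta$. In that case it is a sum of terms $\partial_z^p\log(1\mp m_c)=O(\lambda_i^{-p})$ over a joint eigenbasis of $A$ and $J$, so it is holomorphic on $\Omega$. Comparing poles in \eqref{trace} proves the first assertion.

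Let $j_0$ be the order of $F$ at $0$, and put
\[
f(t)=\log|t^{-j_0}F(it)|^2,\qquad\varphi(t)=\log\frac{2\sqrt{1+t^2}}{1+\sqrt{1+t^2}}.
\]
On the $i$-th mode, $\log|1\mp m_c(it)|^2=\varphi(t/\lambda_i)$. So \eqref{trace} gives
\begin{equation}\label{trace2}
\Bigl(\sum_{0\ne\nu\in\Spec S_1}-\sum_{0\neq\nu\in\Spec S}\Bigr)\partial_t^p\log(\nu^2+t^2)=f^{(p)}(t)+\sum_i\partial_t^p\bigl(\varphi(t/\lambda_i)\bigr),
\end{equation}
again with the last term only for $\Delta$. By \eqref{sector} and \eqref{KK}, in the sector
\[
F(z)=\det(1-\Pi_U-i\Pi_U-i\Theta_0)+O(|z|^{-1}).
\]
Thus $f(t)=-2j_0\log t+\log\det(1+\Theta_0^2)+O(t^{-1})$. By Cauchy's estimates this expansion may be differentiated.

Let $g$ be any smooth function on $[0,\infty)$ with an expansion $g(t)=g_1\log t+g_\infty+O(t^{-1})$ that may be differentiated. For $0<\re2s<p$ put
\[
\mathcal Z_g(s)=\frac{\sin\pi s}{\pi\prod_{j=1}^{p-1}(2s-j)}\int_0^\infty t^{p-1-2s}g^{(p)}(t)\,dt.
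\]
For $0<\re 2s<1$, integration by parts turns this into
\[
\frac{\sin\pi s}{\pi}\Bigl(\int_0^1t^{-2s}g'\,dt+\int_1^\infty t^{-2s}\bigl(g'-g_1/t\bigr)dt+\frac{g_1}{2s}\Bigr).
\]
So $\mathcal Z_g$ is regular at $0$, with $\mathcal Z_g(0)=g_1/2$ and $-\mathcal Z_g'(0)=g(0)-g_\infty$. For $g=\log(\nu^2+t^2)$ one finds $\mathcal Z_g=|\nu|^{-2s}$.

Apply this transform to \eqref{trace2} for $\dim M<\re2s<p$. By scaling, the sums and integrals converge absolutely. We obtain
\[
\zeta_{S_1^2}-\zeta_{S^2}=\mathcal Z_f+\zeta_{B^2}\mathcal Z_\varphi,
\]
with the last term only for $\Delta$. The right side is regular at $0$. So is the zeta function of the closed manifold $M_r$, and hence so are all the others. Finally, $-\mathcal Z_f'(0)=\log|F_*|^2-\log\det(1+\Theta_0^2)$, while $\mathcal Z_\varphi(0)=0$ and $-\mathcal Z_\varphi'(0)=-\log2$. Lemma \ref{l:graph} completes the proof.
\end{proof}

\section{Proof of Theorem \ref{t2}}

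In this section the neck may be \emph{asymptotically cylindrical}. We keep the product $L^2$ structure on the end. Let $D_\infty$ on $X_\infty$ and $D_r$ on $X_r$ be formally self-adjoint elliptic operators of first order such that, for some $0<\delta<\lambda_1$:
\begin{enumerate}
\item the coefficients of $D_\infty-\Gamma(\partial_x+A)$ and all their derivatives are $O(e^{-\delta x})$;
\item the coefficients of $D_r-D_\infty$ are uniformly $O(e^{-\delta r})$ on $X_r$, and $D_r=\Gamma(\partial_x+A)$ for $x\ge r-1$.
\end{enumerate}
The objects $\cK,L,\cP,\ft$ are defined from $D_\infty$, and $D_{r,\cB}$ is defined from $D_r$.

We use the following standard facts (\cite{LM}, \cite{Me}; see also \cite{N}). For small $\eta>0$ the operator $D_\infty:e^{-\eta x}H^1\to e^{-\eta x}L^2$ is Fredholm. Its bounded solutions form a finite-dimensional space, and their limits form a Lagrangian subspace of $\ker A$. After $\delta$ is decreased, they approach their limits like $O(e^{-\delta x})$, with all derivatives. We decrease $\delta$ once more to absorb powers of $r$ in the estimates $O(e^{-\delta r})$ below. Fix a small $\epsilon\le\delta/4$ and put $t=e^{-\epsilon r}$, so that $e^{-\delta r}\le t^4$.

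\begin{lemma}\label{l:gap}
For large $r$, the operator $S=D_{r,\cP}$ has exactly $\dim\cK$ eigenvalues in $[-t^{1/4},t^{1/4}]$. They are $O(t^4)$, and every unit vector in the span of their eigensections is within $O(t^3)$ of $\cK|_{X_r}$.
\end{lemma}

\begin{proof}
Let $\chi$ be a cutoff which vanishes on $X$ and equals $1$ for $x\ge1$. Put $\eta=\epsilon/8$ and $\mathcal X=e^{-\eta x}H^1(X_\infty)\oplus\chi\cP_0$. The operator $D_\infty:\mathcal X\to e^{-\eta x}L^2$ is Fredholm. Its kernel is $\cK$, because $L\cap\cP_0=0$. So it is bounded below on a closed complement $\mathcal X'$ of $\cK$. Extend $D_r$ to $X_\infty$ as the product operator. Then $D_r\to D_\infty$ in norm as operators $\mathcal X\to e^{-\eta x}L^2$, and $D_r$ is bounded below on $\mathcal X'$ uniformly for large $r$.

A section $\psi$ in the domain of $S$ extends by $e^{-(x-r)A}a_\psi(r)$ to an element $\tilde\psi\in\mathcal X$. Here $D_r\tilde\psi$ is $S\psi$ extended by zero. If $\tilde\psi\in\mathcal X'$, then
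\[
\|\psi\|\le C\sqrt r\,\|\tilde\psi\|_{\mathcal X}\le C'\sqrt r\,t^{-1/8}\|S\psi\|.
\]
By the min-max principle there are at most $\dim\cK$ eigenvalues in $[-t^{1/4},t^{1/4}]$. Cutting off the elements of $\cK$ near $x=r$ gives a space of dimension $\dim\cK$ on which $\|S\psi\|\le Ct^4\|\psi\|$. The spectral theorem gives the remaining assertions.
\end{proof}

\begin{lemma}\label{l:circle}
Uniformly on $|z|=t$ we have $m(z)=m_c(z)\Pi_++z(r+\ft)\Pi_0+O_1(t^{3/2})$.
\end{lemma}

\begin{proof}
We choose another map $u(z)$ in \eqref{trial}. For $b\in\cH_+$ let $u(z)b$ be \eqref{model} multiplied by the cutoff $\chi$ of the previous proof. Let $b$ be a unit eigenvector of $A$ with eigenvalue $\lambda$. Then $e(z)b$ is supported in $0\le x\le r-1$, and its norm on the slice at $x$ is at most $C\lambda e^{-\delta x}e^{-(r-x)\re\mu}$. Since $\re\mu\ge\delta+c\lambda$, we get $\|e(z)b\|\le C\lambda e^{-c\lambda}e^{-\delta r}$. This bound is summable over an eigenbasis.

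For $y\in\cP_0$ let $uy$ be $\phi_y$, with $\phi_y-\Gamma y$ cut off near $x=r$. Altogether $\alpha(z)=m_c\Pi_+$, $\|u(z)\|=O(\sqrt r)$, and
\[
e(z)=-zu\Pi_0+O_1(t^4),\qquad u(\bar z)^*u\Pi_0=(r+\ft)\Pi_0+O_1(t^4).
\]
The second formula uses the definition of $\ft$ and the orthogonality of $\Gamma y$ to the nonzero modes of $A$.

Since $\phi_y\perp\cK$, Lemma \ref{l:gap} gives $\|(S-z)^{-1}\|\le2/t$ and $\|(S-z)^{-1}u\Pi_0\|=O(\sqrt r\,t^{-1/4})$. By \eqref{trial},
\[
m(z)=\alpha(z)-u(\bar z)^*e(z)+e(\bar z)^*(S-z)^{-1}e(z).
\]
The last term is $O_1(rt^{7/4})$, and the lemma follows.
\end{proof}

On $|z|=t$ we now have $m=zH_r+O(t^{3/2})$ in operator norm, $J(m-m_c)=O_1(t^{3/2})$, and $K_c^{-1}=1+O(t)$. Also $\Pi_UK_c^{-1}=\Pi_U$. So \eqref{KK} gives
\[
KK_c^{-1}=1-\Pi_U-z(\Theta_0+\Pi_U)H_r+O_1(t^{3/2}).
\]
Decompose this operator with respect to $\cP=(\cP\ominus U)\oplus U$. The first diagonal block is $1+O_1(rt)$ and the off-diagonal blocks are $O(rt)$. The second diagonal block is $-z(\Pi_UH_r|_U+O(t^{1/2}))$, and $\Pi_UH_r|_U\ge c>0$ for large $r$. Taking the Schur complement, we find
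\[
F(z)=(-z)^{\dim U}\,v_\cB(r)\,\bigl(1+O(t^{1/2})\bigr),\qquad|z|=t.
\]
By the argument principle, Proposition \ref{p:exact} and Lemma \ref{l:gap}, the operator $D_{r,\cB}$ has $\dim\cK+\dim U$ eigenvalues in $[-t,t]$. Jensen's formula now reads
\[
\frac1{2\pi}\int_0^{2\pi}\log|F(te^{i\theta})|\,d\theta=\log|F_*|+\dim U\cdot\log t-\log|\pi_\cB(r)|+\log|\pi_\cP(r)|.
\]
Therefore $|F_*|=v_\cB(r)\,|\pi_\cB(r)/\pi_\cP(r)|\,(1+O(t^{1/2}))$. Together with Proposition \ref{p:exact}, this proves Theorem \ref{t2}.

\section{Computation of the small eigenvalues}

In this section we prove Theorem \ref{t3}. From now on the neck is cylindrical. By \eqref{ode} and $L\cap\cP_0=0$, we have $\ker D_{r,\cP}=\cK|_{X_r}$ for every $r\ge0$. In particular $\pi_\cP=1$.

We first describe the solutions on $X=X_0$. Give $\cK$ the inner product of $L^2(X)$, and let $\iota:\cK\to\cH_+$ be restriction to $Z$. By \eqref{adj}, the component of $\gamma_0(z)$ in $\cK$ is $-z^{-1}\iota^*$. Thus
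\[
\gamma_0(z)=-z^{-1}\iota^*+\hat\gamma(z),\qquad m_0(z)=-z^{-1}\iota\iota^*+T(z),
\]
where $\hat\gamma$ and $T$ are holomorphic near $0$ and the range of $\hat\gamma$ is orthogonal to $\cK$. By \eqref{der}, $T(z)$ is self-adjoint for real $z$ and $T'(0)=\hat\gamma(0)^*\hat\gamma(0)$. Moreover $(D-z)\hat\gamma(z)=-\iota^*$. For small $z$, including $z=0$, the $H^1$ solutions of $(D-z)\phi=0$ on $X$ are therefore
\begin{equation}\label{box}
\phi=k+\hat\gamma(z)b,\qquad k\in\cK,\quad b\in\cP\cap H^{1/2},\quad zk+\iota^*b=0.
\end{equation}
Their boundary values are $a(0)=\iota k+T(z)b$ and $b(0)=b$. For $y\in\cP_0$ the solution $\phi_y$ has $b(0)=y$ and $a(0)\in\cH_+$. Consequently
\begin{equation}\label{nil}
\Pi_0T(0)\Pi_0=0.
\end{equation}

On the neck put $\bp=(a(0),b(r))$ and $\bs=(b(0),a(r))$. Solving \eqref{ode} gives $\bs=N_r(z)\bp$, where
\[
N_r(z)=\begin{pmatrix}\rho&\tau\\ \tau&\rho\end{pmatrix},\qquad
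\tau=\frac{\mu}{\mu\cosh r\mu+A\sinh r\mu},\quad
\rho=\frac{z\sinh r\mu}{\mu\cosh r\mu+A\sinh r\mu}.
\]
On $\cP_0$ this means $\tau=\sec rz$ and $\rho=\tan rz$. At $z=0$ we have
\[
\tau=e^{-rA},\qquad\rho=\partial_z\tau=0,\qquad\partial_z\rho=\int_0^re^{-2xA}dx.
\]
Let $N_\infty=\lim_{r\to\infty}N_r(0)=\left(\begin{smallmatrix}0&\Pi_0\\ \Pi_0&0\end{smallmatrix}\right)$. For large $r$ and $|z|\le1/r$,
\begin{equation}\label{Nest}
N_r(z)=N_\infty+O(r|z|+e^{-\lambda_1r}).
\end{equation}

Put $\cW=\cK\oplus U$, $\bT(z)=T(z)\oplus\Theta$, and $\cI(k,y)=(\iota k,y)\in\cP\oplus\cP$. By \eqref{box} and Lemma \ref{l:graph}, the equation $(D_{r,\cB}-z)\phi=0$ is equivalent to the system
\begin{equation}\label{system}
\bs=N_r(z)\bp,\qquad\bp=\cI w+\bT(z)\bs,\qquad z\Pi_\cK w+\cI^*\bs=0,\qquad w\in\cW.
\end{equation}
Every $L^2$ solution of \eqref{system} lies in $H^{1/2}$, since $N_r(z)$ maps $L^2$ into $H^1$. So it does come from an $H^1$ section.

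By \eqref{nil}, $(N_\infty\bT(0))^3=0$. Hence \eqref{Nest} gives an $\epsilon_0>0$ such that $1-N_r\bT$ has a uniformly bounded inverse for large $r$ and $|z|\le\epsilon_0/r$. There we define
\begin{equation}\label{Q}
Q_r(z)=z\Pi_\cK+\cI^*\bigl(1-N_r(z)\bT(z)\bigr)^{-1}N_r(z)\,\cI,\qquad q_r=-Q_r(0).
\end{equation}
The matrix $Q_r(z)$ is holomorphic, uniformly bounded, and Hermitian for real $z$. By \eqref{system},
\begin{equation}\label{keriso}
\ker(D_{r,\cB}-z)\cong\ker Q_r(z).
\end{equation}

For $w=(k,y)$ write $y=y_++y_0\in\cH_+\oplus\cP_0$. Put $\jmath w=\iota k+T(0)y_0$, which lies in $\cH_+$ by \eqref{nil}. We define $g_r$ by
\begin{equation}\label{g}
\langle g_rw,w\rangle=\|k+\hat\gamma(0)y_0\|_X^2+\langle(2A)^{-1}\jmath w,\jmath w\rangle+\langle(2A)^{-1}y_+,y_+\rangle+r|y_0|^2.
\end{equation}
If the first term vanishes, then $k=0$ and $y_0=0$. Thus $g_r\ge g_0>0$.

\begin{lemma}\label{l:rel}
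We have $q_r=O(e^{-\lambda_1r})$, $Q_r'(0)=g_r+O(re^{-\lambda_1r})$, and $\nu_j=\tilde\nu_j(1+O(r^2e^{-\lambda_1r}))$.
\end{lemma}

\begin{proof}
Let $\bs,\bp$ solve the first two equations of \eqref{system} at $z=0$. With $N_\infty$ in place of $N_r(0)$, the solution is $\bs=(y_0,0)$, $\bp=(\jmath w,y)$, and then $\cI^*\bs=0$. The true solution differs from this one by $O(e^{-\lambda_1r}|w|)$. This gives the first estimate. Differentiating \eqref{Q}, we get
\begin{equation}\label{Qprime}
\langle Q_r'(0)w,w\rangle=\|k\|_X^2+\langle N_r'(0)\bp,\bp\rangle+\langle\bT'(0)\bs,\bs\rangle,
\end{equation}
and the second estimate follows.

By Cauchy's estimates, $Q_r''=O(r^2)$ for $|z|\le\epsilon_0/2r$. Hence $Q_r'(z)\ge g_0/2$ for real $|z|\le r^{-3}$. On this interval the $j$-th largest eigenvalue of $Q_r(z)$ increases at a rate bounded below, and it is $O(e^{-\lambda_1r})$ at $z=0$. It therefore vanishes exactly once, at a point which is $O(e^{-\lambda_1r})$. By \eqref{keriso} this point is $\nu_j$. For some $\epsilon_r=O(r^2e^{-\lambda_1r})$ we then have
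\[
(\nu_j-\epsilon_r|\nu_j|)g_r-q_r\le Q_r(\nu_j)\le(\nu_j+\epsilon_r|\nu_j|)g_r-q_r.
\]
The $j$-th largest eigenvalue of $zg_r-q_r$ is strictly increasing in $z$ and vanishes at $\tilde\nu_j$. So the min-max principle gives $|\tilde\nu_j-\nu_j|\le\epsilon_r|\nu_j|$.
\end{proof}

By a \emph{Dirichlet series} we mean a function of large $r$ of the form $\sum_{\omega\in\Lambda}c_\omega e^{-\omega r}$, with $\sum\|c_\omega\|e^{-\omega r_0}<\infty$ for some $r_0$. Sums and products of Dirichlet series are Dirichlet series. One without constant term may be substituted in any convergent power series, because this norm tends to $0$ as $r_0\to\infty$.

Only finitely many elements of $\Lambda$ lie below a given bound. So a scalar polynomial in $r$ whose coefficients are Dirichlet series is either identically zero or of the form
\begin{equation}\label{lead}
c\,r^je^{-\omega r}(1+O(r^{-1})),\qquad c\ne0,\quad j\in\mathbb Z_{\ge0}.
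\end{equation}

The operator $N_r(0)-N_\infty$ is a Dirichlet series in trace norm, without constant term. Expand $(1-N_r(0)\bT(0))^{-1}$ around $(1-N_\infty\bT(0))^{-1}$. We see that $q_r$ is a Dirichlet series, and by \eqref{Qprime} that $Q_r'(0)$ is affine in $r$ with Dirichlet series as coefficients. By \eqref{lead}, applied to the minors, $q_r$ has constant rank $\ell$ for large $r$. Since the $\tilde\nu_j$ are continuous, each of them is eventually zero or eventually nonzero.

Choose a basis of $\cW$ in which the form $g_r$ is diagonal with entries $1+\beta_ir$, $\beta_i\ge0$. The $\tilde\nu_j$ are the eigenvalues of $\tilde q_r=g_r^{-1/2}q_rg_r^{-1/2}$. The product of the $j$ largest singular values of an $n\times n$ matrix is comparable to its largest $j\times j$ minor. For $j\le\ell$ it follows that the $j$-th singular values satisfy
\[
\sigma_j(q_r)\asymp e^{-\omega r},\qquad\sigma_j(\tilde q_r)\asymp r^{-\kappa}e^{-\omega'r},
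\]
with $\omega,\omega'\in\mathbb R$ and $\kappa\in\frac12\mathbb Z$ depending on $j$. On the other hand,
\[
cr^{-1}\sigma_j(q_r)\le\sigma_j(\tilde q_r)\le\sigma_j(q_r).
\]
Hence $\omega'=\omega$ and $\kappa\in\{0,\frac12,1\}$. Lemma \ref{l:rel} gives $\omega\ge\lambda_1$.

Two such scales either coincide or have ratio tending to $0$ or $\infty$. By continuity, each nonzero $|\tilde\nu_j|$ is therefore comparable to a single scale $r^{-\kappa}e^{-\omega r}$. The continuous function $\xi(r)=r^\kappa e^{\omega r}\tilde\nu_j(r)$ is bounded and bounded away from zero. By \eqref{lead}, it is a root of a polynomial whose nonzero coefficients are each asymptotic to some $cr^ae^{br}$. After division by a coefficient of largest order, these polynomials converge to a nonzero polynomial. The limit set of $\xi$ is thus finite. It is also connected, so $\xi$ converges. With Lemma \ref{l:rel}, this proves Theorem \ref{t3}.

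\section{Proof of Theorems \ref{t4} and \ref{t5}}

We begin with an exact formula. As before, $\ell$ is the rank of $q_r$ for large $r$. Let $e_r$ be the coefficient of $z^{n-\ell}$ in $\det(zQ_r'(0)-q_r)$, and put
\[
d_r=\det\bigl(1-N_r(0)\bT(0)\bigr),\qquad g_r^\cK=1+\iota^*\Bigl(\int_0^re^{-2xA}dx\Bigr)\iota.
\]
The numbers $e_r$ and $d_r$ are real.

\begin{lemma}\label{l:exact}
For large $r$ we have $R_\cB(r)=c(\cB)\,\bigl(d_re_r/\det g_r^\cK\bigr)^2$.
\end{lemma}

\begin{proof}
Fix $r$ and let $z\ne0$ be real and small. With $p_1=\iota k+Ts_1$ and $p_2=y+\Theta s_2$, the system \eqref{system} is the kernel equation of the operator
\[
(s_1,s_2,k,y)\longmapsto(s_1-\rho p_1-\tau p_2,\ \ s_2-\tau p_1-\rho p_2,\ \ zk+\iota^*s_1,\ \ \Pi_Us_2).
\]
Multiply the first row by $(1-\rho T)^{-1}$ and the second by $K_c^{-1}$. Since $\tau$, $\Theta_0$ and $(\rho-m_c)J$ are of trace class, the result has a Fredholm determinant. We compute it in two ways.

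Eliminating $(s_1,s_2)$ gives $(d_r+O(z))\det Q_r(z)$, because $\rho=0$ and $K_c=1$ at $z=0$. In a basis adapted to $\ker q_r$ one sees that $\det Q_r(z)=z^{n-\ell}(e_r+O(z))$. Here $e_r\ne0$, since $Q_r'(0)>0$.

Eliminating $(s_1,k)$ by the first and third rows gives the factor
\[
\det\bigl(z+\iota^*(1-\rho T)^{-1}\rho\iota\bigr)=z^{\dim\cK}\bigl(\det g_r^\cK+O(z)\bigr).
\]
The vanishing of these two rows says that the data come from the solution $\gamma_r(z)p_2$ on $X_r$. Then $\tau p_1+\rho p_2=m_r(z)p_2$. So the Schur complement is
\[
(s_2,y)\longmapsto\bigl(K_c^{-1}(s_2-m_r(y+\Theta s_2)),\ \Pi_Us_2\bigr).
\]
Exchanging the variables $y$ and $\Pi_Us_2$ makes it triangular, with diagonal blocks $K_c^{-1}K^*$ and $1$. As $K_c$ is self-adjoint for real $z$, its determinant is $\pm\overline{F(z)}$.

Comparing leading coefficients gives $|F_*|\det g_r^\cK=|d_re_r|$. Now apply Proposition \ref{p:exact}.
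\end{proof}

Since $\det(1-N_\infty\bT(0))=1$, the identity $\det=\exp\Tr\log$ shows that $d_r$ is a Dirichlet series with constant term $1$. The function $\det g_r^\cK$ is a Dirichlet series with positive constant term, so its reciprocal is a Dirichlet series too. Finally, $e_r$ is a nonzero polynomial in $r$ of degree at most $n$ with Dirichlet series as coefficients. Theorem \ref{t4} now follows from Lemma \ref{l:exact}.

\medskip
We turn to Theorem \ref{t5}. Here $L=L_1\oplus L_2$ and $R=R_\Delta/R_\cB$ with $\cB=\cH_+\oplus\Sigma_1\oplus\Sigma_2$. For this $\cB$ we have $\Gamma U=L\cap(\Sigma_1\oplus\Sigma_2)$. Every extended $L^2$-solution with limit in this space restricts to a zero mode of $D_{r,\cB}$. These account for all $n$ e-values, so $\pi_\cB=1$. Also $c(\cB)=s(L_1,\Sigma_1)s(L_2,\Sigma_2)$. For $\Delta$ we have $\Gamma U=L\cap\Delta\cong L_1\cap L_2$. In both cases $U\subset\cP_0$, so the polynomial $v$ is monic of degree $\dim U$. Thus $v_\Delta/v_\cB=r^h(1+O(r^{-1}))$.

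The compression of $1-\Pi_L$ to $\Delta\cap\ker A$ is unitarily equivalent to $\frac12(\Pi_{GL_1}+\Pi_{GL_2})$ on $\ker B$. Its eigenvalues are $\frac12(1\pm\cos\theta_j)$, where the $\theta_j$ are the $\frac12\dim\ker B$ angles between $L_1$ and $L_2$. Exactly $d$ of these angles vanish. Hence
\[
s(L,\Delta\cap\ker A)=2^{-\dim\ker B+2d}s(L_1,L_2).
\]
Theorem \ref{t2} now gives \eqref{main1}, with relative error $O(r^{-1})$.

It remains to compute $\pi_\Delta$. Take the boundary condition $\Delta$, write $T=T(0)$, and define on $\cH_+$
\[
J_r=e^{-2rA}J,\qquad T_\infty=\Pi_+(T+T\Theta_0T)\Pi_+.
\]
Decompose $a(0)=a_++a_0$ and $b(0)=b_++b_0$ in $\cH_+\oplus\cP_0$. By \eqref{nil}, the first two equations of \eqref{system} at $z=0$ become
\[
b_+=J_ra_+,\qquad b_0=y+\Theta_0a_0,\qquad a_0=\Pi_0Tb_+,\qquad a_+=\jmath w+T_\infty b_+.
\]
Moreover $\cI^*\bs=(\iota^*b_+,\Pi_UTb_+)=\jmath^*b_+$. Therefore
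\begin{equation}\label{qclosed}
q_r=-\jmath^*(1-J_rT_\infty)^{-1}J_r\,\jmath,
\end{equation}
and consequently
\[
\det(1-J_rT_\infty)\,\det(1-zg_r^{-1}q_r)=\det\bigl(1-e^{-2rA}J(T_\infty-z\,\jmath g_r^{-1}\jmath^*)\bigr).
\]

We expand the right side in principal minors with respect to an orthonormal eigenbasis of $A$ in $\cH_+$. For a finite index set $I$ put $\lambda_I=\sum_{i\in I}\lambda_i$. Let $c_I(r)$ be $(-1)^{|I|+\ell}$ times the coefficient of $z^\ell$ in the $I\times I$ minor of $J(T_\infty-z\,\jmath g_r^{-1}\jmath^*)$. Comparing coefficients of $z^\ell$, we obtain
\begin{equation}\label{minors}
\det(1-J_rT_\infty)\prod_{\tilde\nu_j\ne0}\tilde\nu_j=\sum_{|I|\ge\ell}c_I(r)\,e^{-2r\lambda_I}.
\end{equation}

Each $c_I$ is a rational function of $r$. Cauchy's estimate on $|z|=1$ gives $|c_I(r)|\le C_0^{|I|}$ uniformly in $r$, and
\[
\sum_IC_0^{|I|}e^{-2r\lambda_I}=\prod_i(1+C_0e^{-2r\lambda_i})<\infty .
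\]
Since the left side of \eqref{minors} is nonzero, there is a least $\lambda$ for which $\sum_{\lambda_I=\lambda}c_I(r)$ is not identically zero. Write this rational function as $c_*r^{-\kappa}(1+O(r^{-1}))$, with $c_*\neq0$ and $\kappa\in\mathbb Z$. The terms with $\lambda_I>\lambda$ have an exponentially smaller sum. By Lemma \ref{l:rel},
\[
\pi_\Delta(r)=c_*\,r^{-\kappa}e^{-2\lambda r}\bigl(1+O(r^{-1})\bigr).
\]
This proves \eqref{main2}, with $C$ equal to $c_*^2$ times the right side of \eqref{main1}.

If $\ell=0$, then $c_\emptyset=1$ and $\lambda=0$. Theorem \ref{t3} gives $\kappa=\sum\kappa_j\in[0,\ell]$. Finally, $\det g_r$ is a polynomial of degree $d$ in $r$, and $\det g_r\cdot\prod_{\tilde\nu_j\neq0}\tilde\nu_j$ is, up to sign, a coefficient of $\det(zg_r-q_r)$. It therefore has the form \eqref{lead}, which gives $\kappa\le d$. The proof of Theorem \ref{t5} is complete.

\medskip
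We close by showing that the behaviour allowed by the theorems does occur.

\begin{example}\label{ex1}
Give $S^2$ a metric $du^2+f(u)^2d\theta^2$ with $f=1$ near the equator $Y$. Twist the spin Dirac operator by the connection $d-i\alpha(u)d\theta$ on the trivial line bundle, where $\alpha=0$ near the poles and $\alpha$ equals a positive integer $k$ near $Y$. After conjugation by $\sqrt f$, the operator is the direct sum over $j\in\mathbb Z+\frac12$ of
\[
G\bigl(\partial_u+\operatorname{diag}(w_j,-w_j)\bigr),\qquad w_j=(\alpha-j)/f.
\]
In particular $B$ is invertible. In the mode $j$ the solutions are $e^{-\int w_j}$ in the first component and $e^{\int w_j}$ in the second. For $j>0$ the first is regular only at the pole of $M_{1,r}$ and the second only at the pole of $M_{2,r}$. For $j<0$ the roles are reversed. So $D_{M_r}$ is invertible for every $r$.

Each $M_{i,\infty}$ has one $L^2$-solution for every $j$ with $0<j<k$, and no others. Thus $\ell=2k$. In each of these modes $\jmath$ is a bijection of two-dimensional spaces, and \eqref{qclosed} gives two e-values of order $e^{-2(k-j)r}$. Since $\sum_{0<j<k}(k-j)=k^2/2$, we find
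\[
R(r)\sim Ce^{-4k^2r}.
\]
For $k=1$ the exponent is exactly $4(\lambda_1+\lambda_2)$.
\end{example}

\begin{example}\label{ex2}
Let $M=S^1$, let $Y$ be a point, and let $E$ have fibre $\mathbb C^6$. Let $B$ have eigenvalues $1,-1,0$, each of multiplicity two. Take $D=G\partial_u+V(u)$, with $V$ Hermitian and equal to $GB$ near $Y$. The transfer matrix across $X$ can be any isometry of the form $\langle G\cdot,\cdot\rangle$. Indeed these isometries form a connected group, and a path $\Phi(u)$ in it is produced by $V=-G\Phi'\Phi^{-1}$.

Let $W$ be a subspace of the Lagrangian $\cL=\cH_+\oplus(\Delta\cap\ker A)$ which projects injectively to both copies of $\mathbb C^6$. By Witt's theorem, $W$ lies in the graph of an isometry. Among the Lagrangians containing $W$, graphs form an open set, and those meeting $\cL$ exactly in $W$ form a dense set. So we can choose $V$ such that $w\mapsto\jmath w+\Gamma y$ identifies $\cW$ with $W$. By \eqref{qclosed},
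\[
q_r=-e^{-2r}\jmath^*J\jmath+O(e^{-4r}).
\]

Let $e_1,e_2$ be an orthonormal basis of $\ker(B-1)$ and let $0\ne v\in\ker B$. Put $\xi_+=(e_1,Ge_1)$, $\xi_-=(e_2,-Ge_2)$ and $\xi_0=(v,v)$, so that $J\xi_\pm=\pm\xi_\pm$. Using \eqref{g}, we obtain the following e-values of $D_{M_r}$, in each case with some $c\ne0$.
\[
\begin{array}{l|l}
\text{basis of }W&\text{asymptotics of the e-values}\\ \hline
\xi_+&c\,e^{-2r}\\
\xi_++\xi_-,\ \ \xi_+-\xi_-+\xi_0&\pm c\,r^{-1/2}e^{-2r}\\
\xi_++\xi_0&c\,r^{-1}e^{-2r}
\end{array}
\]
\end{example}

\begin{thebibliography}{99}

\bibitem{BB} C. B\"ar and W. Ballmann, \emph{Boundary value problems for elliptic differential operators of first order}, Surveys in Differential Geometry 17 (2012), 1--78.

\bibitem{BLL} J. Behrndt, M. Langer and V. Lotoreichik, \emph{Trace formulae and singular values of resolvent power differences of self-adjoint elliptic operators}, J. London Math. Soc. 88 (2013), 319--337.

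\bibitem{BFK} D. Burghelea, L. Friedlander and T. Kappeler, \emph{Mayer--Vietoris type formula for determinants of elliptic differential operators}, J. Funct. Anal. 107 (1992), 34--65.

\bibitem{CLM} S. Cappell, R. Lee and E. Miller, \emph{Self-adjoint elliptic operators and manifold decompositions I}, Comm. Pure Appl. Math. 49 (1996), 825--866.

\bibitem{KL} K. Kirsten and P. Loya, \emph{Analytic surgery of the zeta function}, arXiv:1211.4044.

\bibitem{L1} Y. Lee, \emph{Burghelea--Friedlander--Kappeler's gluing formula and the adiabatic decomposition of the zeta-determinant of a Dirac Laplacian}, Manuscripta Math. 111 (2003); arXiv:math/0304347.

\bibitem{L2} Y. Lee, \emph{The zeta-determinants of Dirac Laplacians with boundary conditions on the smooth, self-adjoint Grassmannian}, J. Geom. Phys. 57 (2007).

\bibitem{LM} R. Lockhart and R. McOwen, \emph{Elliptic differential operators on noncompact manifolds}, Ann. Scuola Norm. Sup. Pisa 12 (1985), 409--447.

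\bibitem{LP} P. Loya and J. Park, \emph{On the gluing problem for the spectral invariants of Dirac operators}, Adv. Math. 202 (2006), 401--450.

\bibitem{Me} R. Melrose, \emph{The Atiyah--Patodi--Singer index theorem}, A K Peters, 1993.

\bibitem{MM} J. M\"uller and W. M\"uller, \emph{Regularized determinants of Laplace-type operators, analytic surgery, and relative determinants}, Duke Math. J. 133 (2006); arXiv:math/0411634.

\bibitem{N} L. Nicolaescu, \emph{On the Cappell--Lee--Miller gluing theorem}, Pacific J. Math. 206 (2002); arXiv:math/9803154.

\bibitem{PW1} J. Park and K. P. Wojciechowski, \emph{Adiabatic decomposition of the $\zeta$-determinant of the Dirac Laplacian I. The case of an invertible tangential operator}, with an appendix by Y. Lee, Comm. Partial Differential Equations 27 (2002); arXiv:math/0112174.

\bibitem{PW2} J. Park and K. P. Wojciechowski, \emph{Adiabatic decomposition of the $\zeta$-determinant and scattering theory}, Michigan Math. J. 54 (2006); arXiv:math/0111046.

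\bibitem{PZZ} M. Puchol, Y. Zhang and J. Zhu, \emph{Scattering matrix and analytic torsion}, arXiv:1605.01430.

\bibitem{S} S. Scott, \emph{Zeta determinants on manifolds with boundary}, J. Funct. Anal. 192 (2002); arXiv:math/0406315.

\bibitem{SZ} J. Sj\"ostrand and M. Zworski, \emph{Elementary linear algebra for advanced spectral problems}, Ann. Inst. Fourier 57 (2007), 2095--2141.

\end{thebibliography}

\end{document}
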